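\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\triv}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cor}{Corr}
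\DeclareMathOperator{\rU}{U}
\DeclareMathOperator{\rO}{O}

\begin{document}
\title{Residually finite dimensional quantum groups act outerly on the Jiang--Su algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Kitamura's theorem that every classifiable C*-algebra carries outer actions of the representation categories of finite quantum groups, compact Lie groups, and several families of free quantum groups. The proof applies to all countable residually finite dimensional discrete quantum groups, a case that he left open. The Jiang--Su algebra is obtained as an invariant subalgebra for a product type action on the hyperfinite $\mathrm{II}_1$ factor.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Jones \cite{Jones}, subfactors have shown that the symmetries of an operator algebra should include actions of unitary tensor categories as well as of groups. It is natural to ask which of these symmetries occur for \emph{classifiable} C*-algebras, meaning the simple, separable, nuclear ones that satisfy the UCT and absorb the Jiang--Su algebra $\cZ$. There are constructions on AF-algebras and on Kirchberg algebras, and there are K-theoretic obstructions in general; see \cite[Section 1]{Kit} for references. The decisive case is $\cZ$, since an action on $\cZ$ can be tensored with any other algebra in the class. For this case Kitamura recently proved the following. We put $J_n:=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)\otimes 1_{\bM_n}$.

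\begin{thm}[{\cite[Theorem 1.1]{Kit}}]\label{main}
Every classifiable C*-algebra has an outer action of $\Rep G$ in each of these cases:
\begin{itemize}[leftmargin=1.5em]
\item $G$ is a finite quantum group or a compact Lie group;
\item $G=S_n^+$ with $n\geq4$;
\item $G=\rU^+(n)$ or $G=\rO^+(n)$ with $n\geq2$;
\item $G=\rO^+(J_n)$ with $n\geq1$.
\end{itemize}
\end{thm}

The purpose of this paper is to give a simpler proof, which also yields more.

\begin{thm}[Theorem \ref{thm_Z}, Corollary \ref{cor_stable}]\label{main_RFD}
Let $G$ be a compact quantum group such that countably many finite dimensional $*$-representations separate the points of its Hopf $*$-algebra $\cO(G)$. Then the discrete dual of $G$ has an outer action on $\cZ$ that extends to an outer action on the hyperfinite $\mathrm{II}_1$ factor $\cR$. Moreover, $\Rep G$ acts outerly on every C*-algebra $A\cong\cZ\otimes A$ whose multiplier algebra has trivial center.
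\end{thm}

In \cite[Theorem 4.5]{Kit} the separating representations have to be the tensor powers of a single one. Whether residual finite dimensionality is enough, for a countable discrete quantum group, is left open after \cite[Theorem 5.1]{Kit}. Theorem \ref{main_RFD} shows that it is.

We keep Kitamura's idea of letting finite dimensional representations of $\cO(G)$ implement actions on prime dimension drop algebras. The proof becomes shorter for three reasons.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item If $p'=p+p(p+1)b$, then $p'=p(1+(p+1)b)$ and $p'+1=(p+1)(1+pb)$. These identities hold without $b$ commuting with $p$, so an \emph{arbitrary} representation can be inserted at each stage. The construction of a single tensorially faithful representation, which occupies \cite[Section 3]{Kit}, is then unnecessary.
\item We choose the boundary conditions of each algebra to fit the connecting map. The connecting maps are therefore diagonal, with no paths of unitaries, and the weak closure of the limit is an infinite tensor product of matrix algebras with a product type action.
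\item Outerness reduces to one contraction estimate in a finite dimensional Hilbert space. It replaces the Perron--Frobenius theory of completely positive maps and the separate treatment of invertible and non-invertible objects in \cite[Section 4]{Kit}.
\end{enumerate}

Several ingredients have precedents. Connecting maps that combine the identity with evaluations along a dense sequence are due to Goodearl \cite{Goodearl}. Non-equivariant presentations of $\cZ$ by the algebras $Z_{p,p+1}$ appear in \cite{JW,OW}. Infinite tensor product actions of discrete Kac algebras on $\cR$ and their outerness were studied by Vaes \cite{Vaes}, and Step 4 of our proof is an argument of that kind. The averaged matrices of Lemma \ref{lem_gap} were used by Banica--Franz--Skalski \cite{BFS} to detect inner faithfulness.

Beyond textbook material, Theorem \ref{main_RFD} uses only Jiang and Su's characterization of $\cZ$ (Theorem \ref{thm_JS}). To deduce Theorem \ref{main} we quote the residual finite dimensionality of $\cO(S_n^+)$, $\cO(\rU^+(n))$ and $\cO(\rO^+(n))$ from \cite{BCF,Chi15,Chi20}; the proof in \cite{Kit} rests on the same work. No result of \cite{Kit} is used.

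Section \ref{sec_prelim} fixes notation, and Section \ref{sec_sep} contains the contraction estimate and the examples. The action is constructed in Section \ref{sec_Z}. Section \ref{sec_var} has two complements. Appendix \ref{sec_app} explains the passage to tensor categories.

\section{Preliminaries}\label{sec_prelim}

Tensor products of C*-algebras are spatial, and $\cM(A)$ is the multiplier algebra of $A$. The normalized trace of a matrix algebra or of $\cR$ is $\tr$, and $\|x\|_2:=\tr(x^*x)^{1/2}$.

\subsection{Quantum groups and actions}
Our reference is \cite{NT}. Throughout, $G$ is a compact quantum group, $(\cO(G),\Delta)$ is its Hopf $*$-algebra, and $\Gamma$ is its discrete dual. An object $\pi$ of $\Rep G$ is a finite dimensional Hilbert space $\cH_\pi$ together with a unitary $u_\pi\in\cB(\cH_\pi)\otimes\cO(G)$ such that $(\id\otimes\Delta)(u_\pi)=(u_\pi)_{12}(u_\pi)_{13}$. Tensor products are given by $u_{\pi\otimes\varpi}=(u_\pi)_{13}(u_\varpi)_{23}$, and $\triv$ is the unit object. The matrix coefficients of a complete set of inequivalent irreducible objects form a basis of $\cO(G)$.

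A (left) \emph{$\Gamma$-action} on a C*-algebra $A$ is a family of non-degenerate $*$-homomorphisms $\gamma_\pi\colon A\to\cB(\cH_\pi)\otimes A$, $\pi\in\Rep G$, such that
\begin{equation}\label{eq_action}
\gamma_\triv=\id,\qquad
(\id\otimes\gamma_\varpi)\gamma_\pi=\gamma_{\pi\otimes\varpi},\qquad
(S\otimes1)\gamma_\pi(a)=\gamma_\varpi(a)(S\otimes1)
\end{equation}
for $a\in A$ and $S\in\Hom(\pi,\varpi)$. On a von Neumann algebra we require each $\gamma_\pi$ to be normal. A $*$-homomorphism $\iota$ is \emph{equivariant} if $(\id\otimes\iota)\gamma_\pi=\gamma_\pi\iota$ for all $\pi$.

A $\Gamma$-action gives an action of $\Rep G$, that is, a unitary tensor functor from $\Rep G$ to the category $\Cor(A)$ of non-degenerate $(A,A)$-correspondences. It is \emph{outer} if this functor is fully faithful. Call $\xi\in\cH_\pi\otimes\cM(A)$ \emph{$\pi$-central} if $\gamma_\pi(a)\xi=\xi a$ for all $a\in A$. When $\cM(A)$ has trivial center, outerness means that there is no non-zero $\pi$-central vector for any irreducible $\pi\not\cong\triv$; see Lemma \ref{lem_outer}.

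\subsection{Matrix models}
A \emph{model} is a unital $*$-representation $\rho$ of $\cO(G)$ on a Hilbert space $\cK_\rho$ of finite dimension $|\rho|\geq1$. We abbreviate $\cB(\rho):=\cB(\cK_\rho)$ and write $\cong$ for unitary equivalence. A projection $p\in\cB(\rho)$ is \emph{invariant} if it commutes with $\rho(\cO(G))$; if $p\neq 0$, then $\rho[p]$ denotes the model on $p\cK_\rho$.

We write $\rho+\sigma$ for the direct sum, $\rho\sigma:=(\rho\otimes\sigma)\Delta^{\mathrm{op}}$ for the tensor product, and $1$ for the counit. Under the usual identifications of Hilbert spaces, this product is associative, distributes over sums, and has unit $1$. It need not be commutative, even up to equivalence. The unitaries $W_{\pi,\rho}:=(\id\otimes\rho)(u_\pi)^*$ satisfy
\begin{equation}\label{eq_W}
W_{\pi,\rho\sigma}=(W_{\pi,\rho})_{12}(W_{\pi,\sigma})_{13},\qquad
W_{\pi\otimes\varpi,\rho}=(W_{\varpi,\rho})_{23}(W_{\pi,\rho})_{13}.
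\end{equation}
By the second identity, $\gamma_\pi(x):=W_{\pi,\rho}(1\otimes x)W_{\pi,\rho}^*$ defines a $\Gamma$-action on $\cB(\rho)$. We always use this action. Conjugation by a unitary intertwiner of models is equivariant. By the first identity, so is
\begin{equation}\label{eq_amp}
\cB(\rho)\ni x\mapsto x\otimes p\in\cB(\rho\sigma)\qquad(p\in\cB(\sigma)\text{ an invariant projection}),
\end{equation}
because $(W_{\pi,\sigma})_{13}$ commutes with $1\otimes x\otimes p$.

\subsection{Dimension drop algebras}
For coprime $p$ and $q$, the prime dimension drop algebra $Z_{p,q}$ consists of the $f\in C([0,1],\bM_p\otimes\bM_q)$ with $f(0)\in\bM_p\otimes1$ and $f(1)\in1\otimes\bM_q$. Each of its irreducible representations has the same kernel as a point evaluation. Each of its tracial states has the form $f\mapsto\int\tr f(t)\,d\nu(t)$ for a probability measure $\nu$ on $[0,1]$.

\begin{thm}[{Jiang--Su \cite{JS}; see \cite[Theorem 2.2]{RW}}]\label{thm_JS}
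If the limit of a sequence of prime dimension drop algebras with unital connecting maps is simple and has a unique tracial state, then it is isomorphic to $\cZ$.
\end{thm}

\section{Separation by matrix models}\label{sec_sep}

\subsection{A contraction estimate}
\begin{df}
A sequence of models $(\theta_k)_{k\geq1}$ is \emph{separating} if $\bigcap_k\ker\theta_k=0$.
\end{df}

Consider the contractions $T_\pi(\rho):=(\id\otimes\tr)(W_{\pi,\rho})\in\cB(\cH_\pi)$. They depend only on the equivalence class of $\rho$, and
\begin{equation}\label{eq_T}
T_\pi(\rho\sigma)=T_\pi(\rho)T_\pi(\sigma),\qquad
T_\pi(\rho+\sigma)=\frac{|\rho|T_\pi(\rho)+|\sigma|T_\pi(\sigma)}{|\rho|+|\sigma|}.
\end{equation}

\begin{lem}\label{lem_gap}
Let $(\theta_k)$ be separating and let $\pi\not\cong\triv$ be irreducible. Then $\|T_\pi(1+\theta_1+\dots+\theta_k)\|<1$ for all large $k$.
\end{lem}

\begin{proof}
Write $u_\pi=(u_{ij})$. The elements $u_{ij}-\delta_{ij}1$ are linearly independent, and $\beta:=1+\theta_1+\dots+\theta_k$ is injective on their span for large $k$. Put $V:=(\id\otimes\beta)(u_\pi)$, and take an orthonormal basis of $\cK_\beta$ one of whose members spans the summand $1$. Then $T_\pi(\beta)^*$ is the average of the compressions $V_e\in\cB(\cH_\pi)$ of $V$ to $\cH_\pi\otimes e$, as $e$ runs over this basis, and one $V_e$ is the identity.

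Suppose that $\|T_\pi(\beta)^*\eta\|=1$ for a unit vector $\eta=(\eta_j)$. Strict convexity of the unit ball gives $V_e\eta=\eta$ for every $e$. As $V$ is unitary, $V(\eta\otimes e)=\eta\otimes e$ for every $e$. This says that $\sum_j\eta_j\beta(u_{ij}-\delta_{ij}1)=0$ for all $i$, so $\eta=0$, a contradiction.
\end{proof}

\subsection{Examples}
A $*$-algebra is \emph{residually finite dimensional} (RFD) if its finite dimensional $*$-representations separate its points. If $\cO(G)$ is RFD and has countable dimension, then a separating sequence exists: exhaust $\cO(G)$ by a sequence of finite dimensional subspaces, and choose a model that is injective on each.

\begin{eg}\label{eg_classical}
For a finite quantum group, $\cO(G)$ is a finite dimensional C*-algebra and so has a faithful model. For a compact Lie group, the evaluations at the points of a dense sequence are separating.
\end{eg}

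\begin{eg}\label{eg_free}
The following finitely generated $*$-algebras are RFD: $\cO(S_n^+)$ for $n\geq4$, by Brannan--Chirvasitu--Freslon \cite[Section 3]{BCF}, and $\cO(\rU^+(n))$ and $\cO(\rO^+(n))$ for $n\geq2$, by Chirvasitu \cite[Theorem 3.1]{Chi15}, \cite[Theorem 2.4]{Chi20}. Hence they have separating sequences.
\end{eg}

\begin{eg}\label{eg_J}
The algebra $\cO(\rO^+(J_n))$ is RFD for $n\geq1$ by Das--Franz--Skalski \cite[Proposition 3.1]{DFS}. Here is a direct deduction from Example \ref{eg_free}, adapted from a crossed product argument in \cite[Section 3.2]{Kit}.

Put $J:=J_n$. The $*$-algebras $B_+:=\cO(\rO^+(2n))$ and $B_-:=\cO(\rO^+(J))$ are universally generated by the entries of a unitary matrix $u$ of size $2n$ with $\bar u=u$ and $\bar u=JuJ^{-1}$, respectively, where $\bar u:=(u_{ij}^*)$. Since $J$ is real orthogonal and $J^2=-1$, the rule $u\mapsto JuJ^{-1}$ defines an action of $\bZ/2$ on each. Let $z\in B_\pm\rtimes\bZ/2$ be the implementing self-adjoint unitary. The matrix $v:=(u_{ij}z)$ is unitary, with $zvz=JvJ^{-1}$ and $\bar v=J\bar uJ^{-1}z$. Thus $v$ satisfies the relations of $B_\mp$, and $u\mapsto v$, $z\mapsto z$ defines mutually inverse $*$-homomorphisms between the two crossed products. So $B_-$ embeds in $B_+\rtimes\bZ/2\subset\bM_2(B_+)$, which is RFD.
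\end{eg}

\section{The action on the Jiang--Su algebra}\label{sec_Z}

\begin{df}
Let $\phi_0,\phi_1,\omega$ be models with $\phi_1\cong\phi_0+1$, and let $w_i\colon\phi_i\phi_{1-i}\to\omega$ be unitary intertwiners for $i=0,1$. The \emph{block} with these data is
\[
D:=\{f\in C([0,1],\cB(\omega))\mid w_i^*f(i)w_i\in\cB(\phi_i)\otimes1\text{ for }i=0,1\}.
\]
\end{df}

The maps $x\mapsto w_i(x\otimes1)w_i^*$ are equivariant by \eqref{eq_amp}, so the pointwise $\Gamma$-action on $C([0,1],\cB(\omega))$ restricts to $D$. As a C*-algebra, $D$ is isomorphic to $Z_{|\phi_0|,|\phi_0|+1}$: conjugate by any path of unitaries $\cK_{\phi_0}\otimes\cK_{\phi_1}\to\cK_\omega$ from $w_0$ to $w_1\circ\mathrm{flip}$.

The next lemma is the heart of the construction.

\begin{lem}\label{lem_step}
Let $D$ be a block with data $(\phi_i,\omega,w_i)$, let $\beta$ be any model, and let $s\in(0,1)$. There are a model $\lambda$, non-zero invariant projections $p_1,p_2,p_3\in\cB(\lambda)$ with sum $1$, and a block $D'$ with data $(\phi_i',\omega\lambda,w_i')$, such that
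\begin{equation}\label{eq_iota}
\iota(f)(t):=f(t)\otimes p_1+f(s+t-st)\otimes p_2+f(s)\otimes p_3
\end{equation}
defines a unital equivariant embedding $\iota\colon D\to D'$, and
\begin{equation}\label{eq_sizes}
\lambda[p_3]\cong\beta\phi_0',\qquad|\phi_0'|\geq3|\phi_0|,\qquad\tr(1-p_3)\leq\frac1{1+|\phi_0|}.
\end{equation}
\end{lem}

\begin{proof}
For $i=0,1$ put
\[
\phi_i':=\phi_i+\omega\beta,\qquad\mu_i:=1+\phi_i\beta.
\]
From $\phi_1\cong\phi_0+1$ and $\omega\cong\phi_{1-i}\phi_i$ we obtain
\begin{equation}\label{eq_arith}
\phi_1'\cong\phi_0'+1,\qquad\mu_1\cong\mu_0+\beta,\qquad\phi_{1-i}'\cong\phi_{1-i}\mu_i.
\end{equation}
Let $\lambda:=\mu_0+\beta+\beta\phi_0'$, and let $p_1,p_2,p_3$ be the projections onto these three summands. Since $|\phi_0'|=|\phi_0||\mu_1|$ and $|\mu_1|\geq3$, and since
\[
\tr(1-p_3)=\frac{|\mu_1|}{|\mu_1|+|\beta||\phi_0'|}=\frac1{1+|\beta||\phi_0|},
\]
we have \eqref{eq_sizes}.

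Put $q_0:=p_1$ and $q_1:=p_1+p_2$. By \eqref{eq_arith}, $\lambda[q_i]\cong\mu_i$ and $\lambda[1-q_i]\cong\beta\phi_{1-i}'$, and there are unitary intertwiners
\[
a_i\colon\phi_{1-i}'\to\phi_{1-i}\,\lambda[q_i],\qquad b_i\colon\beta\phi_{1-i}'\to\lambda[1-q_i].
\]
Define $D'$ by means of the unitary intertwiners
\[
w_i':=(w_i\otimes1)(1_{\phi_i}\otimes a_i)\oplus(1_\omega\otimes b_i)\colon\quad
\phi_i'\phi_{1-i}'=\phi_i\phi_{1-i}'+\omega\beta\phi_{1-i}'\longrightarrow\omega\,\lambda[q_i]+\omega\,\lambda[1-q_i]=\omega\lambda.
\]
Let $f\in D$ and write $f(i)=w_i(x\otimes1)w_i^*$ with $x\in\cB(\phi_i)$. Formula \eqref{eq_iota} gives $\iota(f)(i)=f(i)\otimes q_i+f(s)\otimes(1-q_i)$, and therefore
\[
w_i'^*\,\iota(f)(i)\,w_i'=\bigl(x\oplus(f(s)\otimes1_\beta)\bigr)\otimes1_{\phi_{1-i}'}\in\cB(\phi_i')\otimes1.
\]
Hence $\iota(f)\in D'$. The unital $*$-homomorphism $\iota$ is injective because $p_1\neq0$, and it is equivariant by \eqref{eq_amp}.
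\end{proof}

\begin{thm}\label{thm_Z}
Suppose that $G$ has a separating sequence $(\theta_k)$. Then there are outer $\Gamma$-actions on $\cZ$ and on $\cR$, and a unital equivariant embedding $\cZ\to\cR$ with weakly dense range.
\end{thm}

\begin{proof}
\emph{Step 1: the inductive system.}
Choose a sequence $(\beta_n)_{n\geq0}$ in which each of the models $1+\theta_1+\dots+\theta_k$ occurs infinitely often, and a dense sequence $(s_n)_{n\geq0}$ in $(0,1)$. Let $D_0$ be the block with $\phi_0=1$, $\phi_1=\omega=1+1$, and $w_0,w_1$ the identity. Applying Lemma \ref{lem_step} to $D_n$, $\beta_n$ and $s_n$ in turn, we get blocks $D_n\subset C([0,1],\cB(\omega_n))$ with $\omega_{n+1}=\omega_n\lambda_n$ and embeddings $\iota_n\colon D_n\to D_{n+1}$. The limit $D_\infty$ inherits a $\Gamma$-action. For $f\in D_n$ and $m\geq n$, let $f_m\in D_m$ be the image of $f$.

The model $\phi_0$ of $D_n$ has dimension at least $3^n$, so by \eqref{eq_sizes} the projection $1-p_3\in\cB(\lambda_n)$ has trace $\varepsilon_n\leq(1+3^n)^{-1}$. For $g\in D_n$, the difference $\iota_n(g)(t)-g(s_n)\otimes1$ has norm at most $2\|g\|$ and vanishes on the range of $1\otimes p_3$. Thus
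\begin{equation}\label{eq_close}
\|\iota_n(g)(t)-g(s_n)\otimes1\|_2\leq2\cdot3^{-n/2}\|g\|\qquad(g\in D_n,\ t\in[0,1]).
\end{equation}

\medskip\noindent
\emph{Step 2: the map into $\cR$.}
Let $M_n:=\cB(\omega_n)$, embedded in $M_{n+1}$ by $x\mapsto x\otimes1$, and realize $\cR$ as the weak closure of $\bigcup_nM_n$ with respect to the trace. By \eqref{eq_amp} the $\Gamma$-actions on the $M_n$ are compatible. Each $\gamma_\pi$ satisfies $(\tr\otimes\tr)\gamma_\pi=\tr$, so it extends to a normal $\|\cdot\|_2$-isometric $*$-homomorphism on $\cR$. These extensions form a $\Gamma$-action $\gamma$ on $\cR$.

For $f\in D_n$, the bounded sequence $(f_m(s_m))_{m\geq n}$ in $\cR$ is $\|\cdot\|_2$-Cauchy by \eqref{eq_close}. Its limit $j(f)\in\cR$ satisfies
\begin{equation}\label{eq_j}
\|j(f)-f(s_n)\|_2\leq5\cdot3^{-n/2}\|f\|.
\end{equation}
Each map $f\mapsto f_m(s_m)$ is a unital equivariant $*$-homomorphism. Multiplication on bounded sets, the adjoint, and $\gamma_\pi$ are $\|\cdot\|_2$-continuous. So $j$ extends to a unital equivariant $*$-homomorphism $D_\infty\to\cR$.

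Given $x\in M_k$ and $n\geq k$, apply \eqref{eq_j} to $f:=hx\in D_n$, where $h\colon[0,1]\to[0,1]$ is continuous, $h(0)=h(1)=0$ and $h(s_n)=1$. Letting $n\to\infty$ shows that $x\in j(D_\infty)''$. Hence $j$ has weakly dense range.

\medskip\noindent
\emph{Step 3: $D_\infty\cong\cZ$.}
The state $\tr\circ j$ is tracial. Any tracial state $\tau$ of $D_\infty$ is an average of the functionals $g\mapsto\tr g(t)$ on $D_{m+1}$. For $f\in D_n$ and $m\geq n$, \eqref{eq_close} then gives $|\tau(f)-\tr f_m(s_m)|\leq2\cdot3^{-m/2}\|f\|$. Thus $\tau=\tr\circ j$.

A non-zero closed ideal of $D_\infty$ contains a non-zero element $f$ of some $D_n$. Pick $m\geq n$ with $f(s_m)\neq0$. By the first term of \eqref{eq_iota}, $f(s_m)$ is a direct summand of $f_m(s_m)$. By the third term, $f_m(s_m)$ is a direct summand of $f_{m+1}(t)$ for every $t$. So $f_{m+1}$ vanishes nowhere, and it generates $D_{m+1}$ as an ideal. Hence $D_\infty$ is simple. In particular $j$ is injective, and $D_\infty\cong\cZ$ by Theorem \ref{thm_JS}.

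\medskip\noindent
\emph{Step 4: outerness.}
Let $\pi\not\cong\triv$ be irreducible and let $\xi\in\cH_\pi\otimes\cR$ be $\pi$-central. Let $E_n\colon\cR\to M_n$ be the trace-preserving conditional expectation, and put $\xi_n:=(\id\otimes E_n)(\xi)$. For $x\in M_n$ we have $\gamma_\pi(x)\in\cB(\cH_\pi)\otimes M_n$, so
\[
W_{\pi,\omega_n}(1\otimes x)W_{\pi,\omega_n}^*\,\xi_n=\xi_nx.
\]
The entries of $W_{\pi,\omega_n}^*\xi_n$ are therefore central in $M_n$. That is,
\[
\xi_n=W_{\pi,\omega_n}(\eta_n\otimes1)\quad\text{for some }\eta_n\in\cH_\pi\text{ with }\|\eta_n\|\leq\|\xi\|.
\]
Since $\xi_n=(\id\otimes E_n)(\xi_{n+1})$, the first identity in \eqref{eq_W} gives
\[
\eta_n=T_\pi(\lambda_n)\eta_{n+1}.
\]
By \eqref{eq_T}, \eqref{eq_sizes} and $\varepsilon_n\leq\frac12$,
\[
\|T_\pi(\lambda_n)\|\leq\varepsilon_n+(1-\varepsilon_n)\|T_\pi(\beta_n)\|\leq\tfrac12\bigl(1+\|T_\pi(\beta_n)\|\bigr).
\]
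By Lemma \ref{lem_gap} and the choice of $(\beta_n)$, the right hand side takes one and the same value $c<1$ for infinitely many $n$. Hence $\|\eta_n\|\leq\|\xi\|\prod_{m\geq n}\|T_\pi(\lambda_m)\|=0$. All the $\xi_n$ vanish, so $\xi=0$.

If $\xi\in\cH_\pi\otimes D_\infty$ is $\pi$-central, then $(\id\otimes j)(\xi)$ is $\pi$-central for $\cR$, because $\gamma_\pi$ is normal and $j$ has weakly dense range. So $\xi=0$ in this case too. By Lemma \ref{lem_outer}, both actions are outer.
\end{proof}

\begin{cor}\label{cor_stable}
Suppose that $G$ has a separating sequence. Let $A$ be a C*-algebra such that $A\cong\cZ\otimes A$ and $\cM(A)$ has trivial center. Then $\Gamma$, and hence $\Rep G$, acts outerly on $A$.
\end{cor}

\begin{proof}
Take the action $\gamma$ on $\cZ$ from Theorem \ref{thm_Z}, and let $\Gamma$ act on $\cZ\otimes A$ by $\gamma_\pi\otimes\id_A$. Let $\pi\not\cong\triv$ be irreducible and let $\xi\in\cH_\pi\otimes\cM(\cZ\otimes A)$ be $\pi$-central. An approximate unit of $A$ shows that $(\gamma_\pi(z)\otimes1)\xi=\xi(z\otimes1)$ for $z\in\cZ$. So for $a\in A$ and $\psi\in A^*$, the slice $(\id\otimes\id\otimes\psi)(\xi(1\otimes a))\in\cH_\pi\otimes\cZ$ is $\pi$-central, and hence zero. It follows that $\xi(1\otimes a)=0$ for all $a$, so $\xi=0$. Now apply Lemma \ref{lem_outer}.
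\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $G$ in the statement has a separating sequence by Examples \ref{eg_classical}, \ref{eg_free} and \ref{eg_J}. A classifiable C*-algebra absorbs $\cZ$, and its multiplier algebra has trivial center by simplicity. Corollary \ref{cor_stable} applies.
\end{proof}

\section{Complements}\label{sec_var}

Neither of the following remarks is needed above.

\begin{rem}
The actions in Theorem \ref{thm_Z} preserve the trace in the strong sense that $(\id\otimes\tr)\gamma_\pi(x)=\tr(x)1$. Indeed, $G$ is of Kac type because $\cO(G)$ is RFD (\cite{Soltan}, \cite[Section 2.4]{Chi15}), so the transpose of $u_\pi=(u_{ij})$ is unitary. For $x\in M_n$ and $v_{ij}:=\omega_n(u_{ij})$, the $(i,j)$ entry of $(\id\otimes\tr)\gamma_\pi(x)$ is
\[
\sum_k\tr(v_{ki}^*xv_{kj})=\tr\Bigl(x\sum_kv_{kj}v_{ki}^*\Bigr)=\delta_{ij}\tr(x).
\]
The identity extends to $\cR$ by normality.
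\end{rem}

\begin{rem}
The existence of a separating sequence depends only on the $*$-algebra $\cO(G)$, so Theorem \ref{thm_Z} also applies to $\Gamma^{\mathrm{op}}$. The powers of a tensorially faithful representation are a separating sequence by definition. Together with the previous remark, this recovers all of \cite[Theorem 4.5]{Kit}. The applications in \cite[Section 5]{Kit} to hyperfinite subfactors and to minimal actions of $\mathrm{SU}_q(2)$ can therefore start from the action constructed here. We do not repeat those deductions.
\end{rem}

\appendix
\section{From quantum groups to tensor categories}\label{sec_app}

The material here is standard; compare \cite[Appendix A]{Kit}. Let $\gamma$ be a $\Gamma$-action on a non-zero C*-algebra $A$. Let $\alpha(\pi)$ be the Hilbert $A$-module $\cH_\pi\otimes A$ with left action $\gamma_\pi$, and put $\alpha(S):=S\otimes1$ for a morphism $S$ of $\Rep G$. The maps
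\[
\alpha(\pi)\otimes_A\alpha(\varpi)\to\alpha(\pi\otimes\varpi),\qquad
(\zeta\otimes a)\otimes\xi\mapsto\zeta\otimes\gamma_\varpi(a)\xi,
\]
are unitary because $\gamma_\varpi$ is non-degenerate. By \eqref{eq_action} they are bimodule maps, natural in $\pi$ and $\varpi$, and associative, and $\alpha(\triv)=A$. So $\alpha\colon\Rep G\to\Cor(A)$ is a faithful unitary tensor functor.

\begin{lem}\label{lem_outer}
Suppose that $\cM(A)$ has trivial center. Then $\alpha$ is fully faithful if and only if $0$ is the only $\pi$-central vector for each irreducible $\pi\not\cong\triv$.
\end{lem}

\begin{proof}
The adjointable maps $A\to\cH_\pi\otimes A$ are the maps $a\mapsto\xi a$ with $\xi\in\cH_\pi\otimes\cM(A)$. Such a map commutes with the left actions exactly when $\xi$ is $\pi$-central. Thus $\Hom(\alpha(\triv),\alpha(\pi))$ is the space of $\pi$-central vectors, and the condition is necessary.

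Conversely, the condition and the triviality of the center give $\dim\Hom(\alpha(\triv),\alpha(\pi))=\dim\Hom(\triv,\pi)$ for irreducible $\pi$, and then for all $\pi$ by additivity. A unitary tensor functor preserves solutions of the conjugate equations. So Frobenius reciprocity in both categories yields
\[
\dim\Hom(\alpha(\pi),\alpha(\varpi))=\dim\Hom(\alpha(\triv),\alpha(\bar\pi\otimes\varpi))=\dim\Hom(\triv,\bar\pi\otimes\varpi)=\dim\Hom(\pi,\varpi).
\]
Since $\alpha$ is faithful and these dimensions are finite, $\alpha$ is full.
\end{proof}

\end{document}
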